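# On the existence problem of Gabor frames along arbitrary point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the density theorem for Gabor frames that assumes no structure on the set of time-frequency shifts. Every uniformly discrete set $\Lambda\subset\mathbb R^{2d}$ of positive lower Beurling density carries a Gabor frame with Schwartz windows, and the number of windows is bounded explicitly in terms of $d$ and the density alone. The bound is asymptotically optimal at low density and equals $3d+2$ at high density. Linear growth in $d$ is unavoidable: there are sets of arbitrarily large density that carry no Gabor frame with fewer than $d$ windows, even windows in $L^2(\mathbb R^d)$. For regular model sets satisfying an irrationality condition, we show that one Schwartz window suffices exactly when the density exceeds one.

## 1. Introduction and main results

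**1.1.** For $z=(x,\omega)\in\mathbb R^{2d}$ write $g_z(t)=\pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$. Windows $g_1,\dots,g_r\in L^2(\mathbb R^d)$ *generate a Gabor frame along* $\Lambda\subset\mathbb R^{2d}$ if there are $A,B>0$ with
$$
A\|f\|_2^2\le\sum_{j=1}^r\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g_j\rangle|^2\le B\|f\|_2^2,\qquad f\in L^2(\mathbb R^d).
$$
We assume throughout that $\Lambda$ is uniformly discrete. Its lower Beurling density is
$$
D^-(\Lambda)=\liminf_{L\to\infty}\ \inf_z\ L^{-2d}\,\#\bigl(\Lambda\cap(z+[0,L)^{2d})\bigr).
$$
By the density theorem, a frame with $r$ windows requires $rD^-(\Lambda)\ge1$ [6]. The existence problem asks for a converse: given $\Lambda$, how many windows are needed, and how regular can they be? We denote by $r(\Lambda)$ the least number of Schwartz windows that generate a Gabor frame along $\Lambda$.

**1.2.** Two cases are understood. If $d=1$ and $D^-(\Lambda)>1$, the Gaussian generates a frame along $\Lambda$, by theorems of Lyubarskii and Seip–Wallstén [18, 20].

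The second case is that of lattices. Bekka showed that every lattice of density at least one admits a single window in $L^2$ [2]. It was conjectured that density greater than one allows a Schwartz window [12]. Positive results were obtained by Jakobsen–Luef [14], Bédos–Enstad–van Velthoven [1] and Enstad–Thiel–Vilalta [8]. De Dios Pont, Liehr and Taylor [7] then disproved the conjecture for $d>1$, using Chern classes to rule out certain lattices of density at most $d$. Caragea, Kolountzakis and Pfander have since computed $r(\Lambda)$ for every lattice [4]; see also [5]. In particular, a lattice of density $D$ never needs more than $d+\lceil1/D\rceil$ Schwartz windows.

**1.3.** Much less is known for general sets when $d>1$. Our first result shows that Bekka's theorem has no analogue for them at any density.

**Theorem 1.1.** *Let $d>1$ and $D\in\mathbb N$. There is a uniformly discrete set $\Lambda\subset\mathbb R^{2d}$ with $D^-(\Lambda)=D$ along which no $d-1$ functions in $L^2(\mathbb R^d)$ generate a Gabor frame.*

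If $D^-(\Lambda)>0$, finitely many windows do suffice, because one can fill the holes of $\Lambda$ with shifted Gaussians (compare [13, 16]). The number of windows in that construction grows with the size of the holes, which the density does not control. Our main result removes this dependence.

**Theorem 1.2.** *Let $d\ge1$ and let $\Lambda\subset\mathbb R^{2d}$ be uniformly discrete with $D^-(\Lambda)>0$. If $r\in\mathbb N$ satisfies*
$$
r>d+\Bigl((2d+1)^{\frac1{2d+1}}+D^-(\Lambda)^{-\frac1{2d+1}}\Bigr)^{2d+1},\tag{1.1}
$$
*then there are $g_1,\dots,g_r\in\mathcal S(\mathbb R^d)$ that generate a Gabor frame along $\Lambda$.*

To our knowledge, no bound for $r(\Lambda)$ in terms of the density was previously available for general sets with $d>1$. Together with the density theorem, the two results give the following.

**Corollary 1.3.** *Let $\Lambda$ range over the uniformly discrete subsets of $\mathbb R^{2d}$ of positive lower density.*

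1. *There is $C_d<\infty$ such that $r(\Lambda)\le C_d$ whenever $D^-(\Lambda)\ge1$.*
2. *For all sufficiently large $D$, one has $d\le\sup\{r(\Lambda):D^-(\Lambda)\ge D\}\le3d+2$.*
3. *As $D^-(\Lambda)\to0$, one has $r(\Lambda)D^-(\Lambda)\to1$ uniformly in $\Lambda$.*

We do not determine the exact value of the supremum in (2), nor the best constant in (1).

**1.4.** For quasicrystals one can hope for a single window. Kreisel raised the existence problem in this setting and constructed multi-window frames [16]. Liu, Ma and Zheng reached the critical density for repetitive aperiodic sets of finite local complexity, using a window that varies from point to point [17]. We obtain one fixed window for model sets.

Let $H$ be a second countable locally compact abelian group and $\Gamma\subset\mathbb R^{2d}$ a subgroup. Let $\gamma\mapsto\gamma^\star$ be a homomorphism $\Gamma\to H$ with dense range whose graph is a lattice in $\mathbb R^{2d}\times H$. If $W\subset H$ is relatively compact and has null boundary, then
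$$
\Lambda(W)=\{\gamma\in\Gamma:\gamma^\star\in W\}
$$
is a *regular model set*. It has a uniform density, proportional to the Haar measure of $W$ [19]. Put $\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-x\cdot\omega'$ and consider the condition

**(K)** There are no $\gamma\in\Gamma\setminus\{0\}$ and $\chi\in\widehat H$ with $e^{2\pi i\sigma(\gamma,\mu)}=\chi(\mu^\star)$ for all $\mu\in\Gamma$.

**Theorem 1.4.** *Let $\Lambda\subset\mathbb R^{2d}$ be a regular model set satisfying* (K). *Then $r(\Lambda)=1$ if and only if $D^-(\Lambda)>1$. For any regular model set $\Lambda$, the dilate $t\Lambda$ satisfies* (K) *for all but countably many $t>0$.*

For trivial $H$, condition (K) is Kleppner's condition, and we recover the corresponding Gabor result of [1]. The lattices of [7] show that an arithmetic hypothesis is needed.

**1.5.** Theorem 1.1 combines the common zero theorem of [7] with a shift space of point configurations. Giol and Kerr used a related combination of shifts and Chern classes for $C^*$-algebras [10].

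Theorem 1.2 rests on a dimension count for the possible obstructions. It draws on the tangent space argument for matrices of bounded rank [9], on sampling by leverage scores [21], and on a quantitative Sard lemma in the spirit of Yomdin [23].

In Theorem 1.4, almost periods of $\Lambda$ let one window imitate a family of windows. They play a role similar to that of approximately central elements in noncommutative tori [3].

**Usage of Large Language Models.** This paper was written by a language model. The proofs have not been formally verified.

## 2. Preliminaries

### 2.1. Time-frequency shifts

We put $n=2d$ and refer to [11] for the following facts. For $z=(x,\omega)$ and $z'=(x',\omega')$,
$$
\pi(z)\pi(z')=e^{-2\pi ix\cdot\omega'}\pi(z+z')=e^{2\pi i\sigma(z,z')}\pi(z')\pi(z).\tag{2.1}
$$
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and $Vf(z)=\langle f,\varphi_z\rangle$. Then $V$ is an isometry into $L^2(\mathbb R^n)$, and
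$$
f=\int Vf(z)\varphi_z\,dz,\qquad|\langle\varphi_z,\varphi_u\rangle|=e^{-\pi|z-u|^2/2},\qquad|V(\pi(y)^*f)(z)|=|Vf(z+y)|.
$$
The Feichtinger algebra $S_0$ and its dual $M^\infty$ are normed by $\|Vf\|_1$ and $\|Vf\|_\infty$. For Schwartz windows and uniformly discrete sets, the upper frame bound is automatic.

**Lemma 2.1** ([7, Theorem 1.3]). *Let $s:\mathbb R^m\times\mathbb R^m\to\mathbb C^m$ be continuous, with $s(u+a,v+b)=e^{2\pi ia\cdot v}s(u,v)$ for all $a,b\in\mathbb Z^m$. Then $s$ has a zero.*

**Lemma 2.2** ([13]). *Let $g\in S_0$ and let $\Lambda$ be uniformly discrete. Then $g$ generates a frame along $\Lambda$ if and only if there is $c>0$ with $\sup_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|\ge c\|f\|_{M^\infty}$ for all $f\in M^\infty$. In that case $D^-(\Lambda)>1$.*

### 2.2. Matrices

The next lemma contains the matrix Bernstein inequality and the bound for Gaussian matrix series.

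**Lemma 2.3** ([22]). *Let $C\ge1$, and consider matrices with at most $N$ rows and columns.*

1. *Let $S_1,\dots,S_K$ be independent, identically distributed and positive semidefinite, with $\|S_i\|\le s$ and $\|\mathbb ES_1\|\le C$. For $0<t\le1$,*
$$
\mathbb P\Bigl(\Bigl\|\frac1K\sum_iS_i-\mathbb ES_1\Bigr\|\ge t\Bigr)\le2Ne^{-Kt^2/(4Cs)}.
$$
2. *If $B$ is a centered Gaussian matrix with $\|\mathbb EBB^*\|,\|\mathbb EB^*B\|\le C$, then $\mathbb P(\|B\|\ge t)\le2Ne^{-t^2/(2C)}$ for all $t>0$.*

We also use the classical maximal volume principle.

**Lemma 2.4.** *Suppose a matrix with $N$ columns has $m$ singular values that are at least $s>0$. Then some $m$ of its columns form a matrix whose singular values are all at least $s/N$.*

*Proof.* Project the columns onto the span of the top $m$ left singular vectors. Choose $m$ projected columns of maximal volume, forming a matrix $M'$. By Cramer's rule, the projected matrix equals $M'C$, where the entries of $C$ have modulus at most one. Hence $\|C\|\le N$, and the claim follows. ∎

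### 2.3. A family of weights

Let $\rho_k$ be the $k$-fold convolution power of the probability density $1/\cosh(\pi x)$. Like $\log\rho_1$, the function $\log\rho_k$ is $\pi$-Lipschitz. Fourier inversion, the beta integral and Stirling's formula give
$$
\rho_k(x)=\frac{2^k\,|\Gamma(k/2+ix)|^2}{2\pi\,\Gamma(k)}\asymp_k(1+|x|)^{k-1}e^{-\pi|x|}.\tag{2.2}
$$

**Lemma 2.5.** *For integers $k,l\ge2$ and $x,y\in\mathbb R$,*
$$
\frac{\rho_k(x)\rho_l(y)}{\rho_{k+l}(x+y)}\le\frac{C_{k,l}}{1+|y|},\qquad\int_{\mathbb R}\frac{\rho_k(x)\rho_l(y)}{\rho_{k+l}(x+y)}\,dy=\frac{k+l-1}{k-1}.
$$

*Proof.* Put $u=|x|+|y|-|x+y|\ge0$. Then $1+|x|+|y|\le(1+|x+y|)(1+u)$. By (2.2), the quotient is at most $C(1+u)^{k+l-1}e^{-\pi u}/(1+|x|+|y|)$. This proves the inequality.

For the identity, put $a=k/2$ and $b=l/2$, and consider
$$
J=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Gamma(b+s)\Gamma(b-s)}{\Gamma(a+b+ix+s)\Gamma(a+b-ix-s)}\,ds .
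$$
By the reflection formula, the integrand is $O(|s|^{-k})$ on left semicircles passing midway between its poles. Summing the residues at $s=-b-j$, $j\ge0$, and applying Gauss's summation formula, we get
$$
J=\frac{\Gamma(l)\;{}_2F_1(l,1-a-ix;a+l-ix;1)}{\Gamma(a+ix)\Gamma(a+l-ix)}=\frac{\Gamma(l)\Gamma(k-1)}{|\Gamma(a+ix)|^2\,\Gamma(k+l-1)}.
$$
By (2.2), the integral in the lemma equals $J\,|\Gamma(a+ix)|^2\,\Gamma(k+l)/(\Gamma(k)\Gamma(l))$. ∎

### 2.4. A quantitative Sard lemma

Let $\Psi:\mathbb R^{N_1}\times\mathbb R^{N_2}\to\mathbb R^{N_3}$ be a polynomial map divided by a polynomial without real zeros. Assume that $N_1,N_2,N_3$ and all degrees are at most $N$, where $N\ge2$. At each point $(\theta,\xi)$ define the quadratic form
$$
Q(\dot\xi)=\min_{\dot\theta}\bigl(|\dot\theta|^2+|\Psi_\theta\dot\theta+\Psi_\xi\dot\xi|^2\bigr),\tag{2.3}
$$
where subscripts denote partial differentials. The minimizer is linear in $\dot\xi$, and the matrix of $Q$ is $\Psi_\xi^T(1+\Psi_\theta\Psi_\theta^T)^{-1}\Psi_\xi$.

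**Lemma 2.6.** *Let $G\ge4$ and $1\le\kappa\le N_2$. Let $\mathcal B$ be the set of $\xi\in[0,1]^{N_2}$ for which there is $\theta$ such that $|\theta|\le1$, $|\Psi(\theta,\xi)|\le1$, and at least $\kappa$ eigenvalues of $Q$ are $\ge G^2$. Then, with an absolute constant $C$,*
$$
|\mathcal B|\le N^{C(N_1+\kappa)}G^{-\kappa}.
$$

*Proof.* Let $e_\kappa$ denote the $\kappa$-th elementary symmetric function of the eigenvalues, and put
$$
\Phi(\theta,\xi)=|\theta|^2+|\Psi|^2+\frac{G^{2\kappa}}{1+e_\kappa(Q)}.
$$
This is a rational function of degree $N^{O(1)}$ whose denominator has no real zeros. By the theorems of Sard and Fubini, there is $a\in\mathbb R^{N_1}$ with $|a|\le1$ that is a regular value of $\nabla_\theta\Phi(\cdot,\xi)$ for almost every $\xi$.

For $\xi\in\mathcal B$, the function $\theta\mapsto\Phi-a\cdot\theta$ attains a minimum, which is at most $4$. At a minimizer, $\Phi\le4+\sqrt\Phi$, and so $\Phi<8$. Therefore almost all of $\mathcal B$ lies in the projection of
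$$
\mathcal M=\{(\theta,\xi):\xi\in(0,1)^{N_2},\ \nabla_\theta\Phi=a,\ \det\nabla^2_\theta\Phi\ne0,\ \Phi<8\}.
$$
This is a manifold on which $\xi$ gives local coordinates, so $|\mathcal B|\le\int_{\mathcal M}d\xi$.

Let $F=(\theta,\Psi):\mathcal M\to[-3,3]^{N_1+N_3}$, and let $F'$ be its differential in these coordinates. By (2.3), $F'^TF'\ge Q$. On $\mathcal M$ we have $e_\kappa(Q)\ge G^{2\kappa}/16$. The Cauchy–Binet formula thus gives
$$
\sum_{\#I=\#J=\kappa}\Bigl|\det\frac{\partial F_J}{\partial\xi_I}\Bigr|\ge G^\kappa/4 .
$$
Fix $I$ and $J$. A regular preimage of a point under $(F_J,\xi_{I^c})$ is a nondegenerate solution $(\theta,\xi_I)$ of the $N_1+\kappa$ equations $\nabla_\theta\Phi=a$, $F_J=\text{const}$. By Bézout's theorem there are at most $N^{O(N_1+\kappa)}$ such solutions. The area formula yields
$$
\int_{\mathcal M}\Bigl|\det\frac{\partial F_J}{\partial\xi_I}\Bigr|\,d\xi\le6^\kappa N^{O(N_1+\kappa)}.
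$$
Summing over the at most $(2N)^{2\kappa}$ pairs $(I,J)$ completes the proof. ∎

## 3. Proof of Theorem 1.1

**Step 1: the set $\Lambda$.** Write $\mathbb R^{2d}=\mathbb R^{2d-2}\times\mathbb R^2$, where the second factor carries the coordinates $(x_d,\omega_d)$. Choose distinct points $b_{i,e}\in(0,1)^2$ for $1\le i\le D$ and $e\in(\mathbb Z/2\mathbb Z)^{2d-2}$. The *plates* are the sets
$$
k+[0,1]^{2d-2}\times\{b_{i,\,k'\bmod2}\},\qquad k=(k',k'')\in\mathbb Z^{2d},\quad1\le i\le D.
$$
Distances between distinct plates are bounded below. A *selection* is a set consisting of one point from each plate. Every selection is uniformly discrete and has density $D$.

The selections form a countable product of compact cubes, on which $2\mathbb Z^{2d}$ acts by translation as a full shift. Let $\Lambda$ be a selection with dense orbit. It can be obtained by placing a countable dense family of finite patterns in disjoint regions.

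**Step 2: frame inequalities on plates.** Suppose that $g_1,\dots,g_{d-1}\in L^2$ generate a frame along $\Lambda$ with bounds $A,B$. For $f\in L^2$, the map
$$
G_f(z)=(\langle f,\pi(z)g_j\rangle)_{j=1}^{d-1}
$$
is continuous. The frame inequalities hold for all translates of $\Lambda$. By Fatou's lemma, the upper one holds for every selection, so
$$
\sum_P\max_P|G_f|^2\le B\|f\|_2^2,\tag{3.1}
$$
where $P$ runs over the plates. By (3.1) and dominated convergence, the lower inequality also passes to every selection. Thus
$$
A\|f\|_2^2\le\sum_P\min_P|G_f|^2.\tag{3.2}
$$

**Step 3: an approximate zero on each plate.** Regard $\mathbb R^{2d-2}$ as a subspace of $\mathbb R^{2d}$, and fix a plate $P=y+[0,1]^{2d-2}$. Let $\chi(z)=\prod_i(1-|z_i|)_+$ and put
$$
s(z)=\sum_{e\in\mathbb Z^{2d-2}}\chi(z-e)\,G_{\pi(e)f}(y+z),\qquad z=(u,v)\in\mathbb R^{d-1}\times\mathbb R^{d-1}.
$$
Let $l=(a,b)\in\mathbb Z^{2d-2}$. The component of $y$ in $\mathbb R^{2d-2}$ is integral, so (2.1) gives
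$$
\pi(e+l)=\pi(l)\pi(e),\qquad\pi(y+z+l)=e^{2\pi ia\cdot v}\pi(l)\pi(y+z).
$$
Hence $s(z+l)=e^{-2\pi ia\cdot v}s(z)$. Lemma 2.1, applied to $\bar s$, gives a zero $z_0\in[0,1]^{2d-2}$. The integer translates of $\chi$ sum to one, and therefore
$$
G_f(y+z_0)=\sum_{e\in\{0,1\}^{2d-2}}\chi(z_0-e)\,G_{f-\pi(e)f}(y+z_0).
$$
It follows that $\min_P|G_f|^2\le\sum_e\max_P|G_{f-\pi(e)f}|^2$.

**Step 4: contradiction.** Summing over $P$ and using (3.1) and (3.2), we obtain
$$
A\|f\|_2^2\le B\sum_{e\in\{0,1\}^{2d-2}}\|f-\pi(e)f\|_2^2,\qquad f\in L^2 .
$$
Under the Zak transform, each $\pi(e)$ becomes multiplication by a character of $\mathbb R^{2d}/\mathbb Z^{2d}$. The inequality therefore fails if $f\neq0$ has Zak transform supported close enough to $\mathbb Z^{2d}$. ∎

## 4. Proof of Theorem 1.2

### 4.1. Construction idea

If the lower frame bound fails, some $f\ne0$ has its shifts $\pi(\lambda)^*f$ almost orthogonal to all the windows. Suppose that these shifts, localized to a large region, span a space of dimension $m$. Orthogonality to this space imposes $rm$ complex conditions on the windows. We show that such spaces depend on fewer than $rm$ complex parameters, even when both $f$ and $\Lambda$ vary. Every value of $m$ matters: the Dirac comb on $\Lambda=\mathbb Z^{2d}$ has $m=1$.

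Localization produces errors, so the count must be quantitative. We describe each obstruction by only slightly more than $m$ variables and then apply Lemma 2.6.

### 4.2. Reduction to finite dimensions

For $a,b>0$,
$$
\min_{0<t<1}\bigl(at^{-n}+b(1-t)^{-n}\bigr)=\bigl(a^{1/(n+1)}+b^{1/(n+1)}\bigr)^{n+1}.
$$
By (1.1) we can therefore fix $0<D<D^-(\Lambda)$ and integers $k,l\ge2$ such that $r>d+\alpha+(n+1)\beta$, where
$$
\alpha=\frac1D\Bigl(\frac{k+l-1}{l-1}\Bigr)^n,\qquad\beta=\Bigl(\frac{k+l-1}{k-1}\Bigr)^n .
$$
Next fix $\eta\in(0,1)$ so small that
$$
\vartheta:=\frac{\alpha+(n+1)\beta+\eta}{1-\eta}\le\frac{r-d}{1+\eta}-\eta.\tag{4.1}
$$

Choose $L$ such that $DL^n$ is an integer and every cube of the grid $L\mathbb Z^n+[0,L)^n$ contains at least $DL^n$ points of $\Lambda$. Only the lower frame bound has to be proved, so we may discard points until each cube contains exactly that many. Let $\delta$ be the separation constant of $\Lambda$. Call a set *admissible* if it is $\delta$-separated and has exactly $DL^n$ points in each cube of some translate of the grid. The windows we construct will work for all admissible sets.

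Let $R$ be a large integer. The symbols $O(\cdot)$ and $o(1)$ refer to $R\to\infty$. They, and all constants $C$, are uniform over admissible sets and depend only on the quantities fixed above.

Define
$$
p(z)=R^{-n}\prod_i\rho_k(z_i/R),\qquad q(z)=R^{-n}\prod_i\rho_l(z_i/R),\qquad w=p*q.
$$
These probability densities are bounded by $Ce^{-2|z|/R}$, and their logarithms are $O(1/R)$-Lipschitz. Lemma 2.5 gives
$$
\int\frac{p(x)q(y)}{w(x+y)}\,dy=\beta,\qquad\int\frac{p(x)q(y)}{w(x+y)}\,dx=\alpha D.\tag{4.2}
$$
If $F>0$ is integrable and $\log F$ is $O(1/R)$-Lipschitz, then for admissible $\Lambda$
$$
\sum_{\lambda\in\Lambda}F(\lambda)=(1+o(1))D\int F.\tag{4.3}
$$

For a weight $v$, write $\langle f,h\rangle_v=\int Vf\,\overline{Vh}\,v$. We use two Hilbert spaces of dimension $R^{O(1)}$:

- $\mathcal E$ is the span of the Hermite functions of degree at most $R^7$, with the norm $\|\cdot\|_w$.
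- $\mathcal H$ is the span of those of degree at most $2R^9$, with the norm $\|\cdot\|_p$.

Unmarked norms and inner products in Sections 4.2–4.4 refer to these spaces, except in $L^2$-pairings with $\varphi_z$.

For $f\in\mathcal E$, the Bargmann representation gives
$$
|Vf(z)|^2\le\|f\|_2^2\,e^{-\pi|z|^2}\sum_{j\le R^7}\frac{(\pi|z|^2)^j}{j!}\le\|f\|_2^2\,e^{2R^7-2|z|^2}.\tag{4.4}
$$
So at least half of the mass of $|Vf|^2$ lies in $|z|\le2R^{7/2}$, and
$$
\|f\|_2\le e^{CR^{5/2}}\|f\|_w,\qquad f\in\mathcal E.\tag{4.5}
$$

For $y=(x,\omega)$ we have $\pi(y)^*f(t)=e^{-2\pi i\omega\cdot(t+x)}f(t+x)$. On $\mathcal E$, this expression is entire in $y\in\mathbb C^n$. Applied to $\varphi_z$, it has $L^2$-norm at most $e^{C|y|^2+C|y||z|}$. By (4.4), applied to $f\in\mathcal E$ it has $L^2$-norm at most $e^{C(R^7+|y|^2)}\|f\|_2$.

Let $\Pi(y):\mathcal E\to\mathcal H$ be its Taylor polynomial of degree $R^9$ at $y=0$. Cauchy's estimates and (4.5) show that, for $|y|\le R^4$,
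$$
\|\partial^\gamma(\Pi(y)-\pi(y)^*)f\|_2\le e^{-R^8}\|f\|_w,\qquad f\in\mathcal E,\ |\gamma|\le1.\tag{4.6}
$$
Note also that $\partial_j\pi(y)^*=(X_j+s_j(y))\pi(y)^*$ for $1\le j\le n$. Here $X_j$ is one of the operators $\partial_{t_i}$ or $-2\pi it_i$, and $s_j$ is a linear scalar function.

For an admissible set $\Lambda$, let $I=\{\lambda\in\Lambda:|\lambda|\le R^4\}$. Let $[\lambda]\in\mathbb Z^n$ be the coordinatewise integer part, and put $a_\lambda=(q([\lambda])/D)^{1/2}$. For $\lambda\in I$ define
$$
A_\lambda=a_\lambda\Pi(\lambda),\qquad A^{(j)}_\lambda=a_\lambda\partial_j\Pi(\lambda)-s_j(\lambda)A_\lambda .
$$
For $c\in\mathbb C^I$ write $A(c)=\sum c_\lambda A_\lambda$, and define $A^{(j)}(c)$ in the same way.

**Lemma 4.1.** *For $f\in\mathcal E$ and $c\in\mathbb C^I$:*

1. $\sum_\lambda\|A_\lambda f\|^2=(1+o(1))\|f\|^2$;
2. $\|\sum_\lambda A_\lambda A_\lambda^*\|\le\beta+o(1)$;
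3. $\|A(c)\|_{\mathrm{HS}}^2\le(\alpha+o(1))|c|^2$;
4. $\sum_\lambda\|A_\lambda\|^2=O(\log^nR)$;
5. $\|A^{(j)}(c)f\|\le R^{O(1)}\|A(c)f\|+e^{-R}|c|\,\|f\|$.

*Proof.* By (4.6), we may replace $\Pi(\lambda)$ with $\pi(\lambda)^*$ throughout.

(1) For every $f\in L^2$, (4.3) gives
$$
\sum_{\lambda\in\Lambda}a_\lambda^2\|\pi(\lambda)^*f\|_p^2=\int|Vf(z)|^2\sum_{\lambda\in\Lambda}a_\lambda^2p(z-\lambda)\,dz=(1+o(1))\|f\|_w^2.\tag{4.7}
$$
The terms with $\lambda\notin I$ contribute at most $e^{-R^3}\|f\|_2^2$, which is negligible on $\mathcal E$ by (4.5).

(2) For $f_\lambda\in\mathcal E$, the Cauchy–Schwarz inequality gives
$$
\Bigl\|\sum_\lambda a_\lambda\pi(\lambda)^*f_\lambda\Bigr\|_p^2\le\int\Bigl(\sum_\lambda\frac{p(x)a_\lambda^2}{w(x+\lambda)}\Bigr)\sum_\lambda|Vf_\lambda(x+\lambda)|^2w(x+\lambda)\,dx .
$$
By (4.2) and (4.3), the bracket is at most $\beta+o(1)$.

(3) Bessel's inequality in $L^2(w)$, applied to an orthonormal basis of $\mathcal E$, bounds the squared Hilbert–Schmidt norm by
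$$
\iint\frac{p(x)}{w(z)}\Bigl|\sum_\lambda\bar c_\lambda a_\lambda\langle\pi(\lambda)\varphi_x,\varphi_z\rangle\Bigr|^2dx\,dz .
$$
Put $z=x+y$ and $m_y(x)=p(x)/w(x+y)$. By (2.1), this equals
$$
\iint m_y(x)\Bigl|\sum_\lambda\bar c_\lambda a_\lambda\langle\varphi_\lambda,\varphi_y\rangle e^{2\pi i\sigma(\lambda,x)}\Bigr|^2dx\,dy.
$$
Fix a probability density $F$ whose Fourier transform is supported in the ball of radius $\delta/2$. Since $\log m_y$ is $O(1/R)$-Lipschitz, we have $m_y\le(1+o(1))\,m_y*F$. The exponentials $e^{2\pi i\sigma(\lambda,\cdot)}$ are orthogonal with respect to the weight $m_y*F$, whose integral is $\alpha D/q(y)$. We obtain the bound
$$
(\alpha+o(1))\sum_\lambda|c_\lambda|^2\int e^{-\pi|y-\lambda|^2}\frac{q([\lambda])}{q(y)}\,dy=(\alpha+o(1))|c|^2.
$$

(4) By Lemma 2.5, the squared norm of $a_\lambda\pi(\lambda)^*$ is at most
$$
a_\lambda^2\sup_x\frac{p(x)}{w(x+\lambda)}\le C\prod_i(R+|\lambda_i|)^{-1}.
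$$
Sum this over $\lambda\in I$.

(5) We have $|\langle X_j\varphi_u,\varphi_z\rangle|\le C(1+|u|)e^{-|u-z|^2}$. For Schwartz functions $h$, Schur's test gives
$$
\|X_jh\|_p^2\le C\int(1+|u|)^2|Vh(u)|^2p(u)\,du\le CR^{10}\|h\|_p^2+e^{-R^4}\|h\|_2^2 .
$$
Apply this to $h=\sum c_\lambda a_\lambda\pi(\lambda)^*f$ and use (4.5). ∎

### 4.3. The dimension count

The next lemma bounds the tangent spaces of the obstructions, using only a few sparse coefficient vectors. Put $K=\lceil\log^4R\rceil$, and write $P_U$ for the orthogonal projection onto a subspace $U$.

**Lemma 4.2.** *Let $U\subset\mathbb C^I$ and $Y\subset\mathcal H$ be subspaces with $\dim U=m\ge1$ and $\dim Y\le(n+1)m$. Then there are a subspace $\mathcal T\subset\mathcal E$ with $\dim\mathcal T\le\vartheta m$ and vectors $c^1,\dots,c^K\in U^\perp$ such that*
$$
\frac1K\sum_{b=1}^K\|P_{Y^\perp}A(c^b)h\|^2\ge\frac\eta2\|h\|^2,\qquad h\perp\mathcal T.\tag{4.8}
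$$
*The vectors $c^b$ have norm $R^{O(1)}$ and are supported in a common set of at most $m\log^{n+3}R$ points.*

*Proof.* **Step 1: the subspace $\mathcal T$.** For $h\in\mathcal E$ define $M_h:\mathbb C^I\to\mathcal H$ by $M_hc=A(c)h$. Let $E\ge0$ be the operator on $\mathcal E$ with
$$
\langle Eh,h\rangle=\|M_hP_U\|_{\mathrm{HS}}^2+\|P_YM_h\|_{\mathrm{HS}}^2 .
$$
By Lemma 4.1(2) and (3), $\operatorname{tr}E\le(\alpha+(n+1)\beta+o(1))m$. Let $\mathcal T$ be the span of the eigenvectors of $E$ with eigenvalue at least $1-\eta$. Then $\dim\mathcal T\le\vartheta m$. By Lemma 4.1(1),
$$
\|P_{Y^\perp}M_hP_{U^\perp}\|_{\mathrm{HS}}^2\ge\|M_h\|_{\mathrm{HS}}^2-\langle Eh,h\rangle\ge(\eta-o(1))\|h\|^2,\qquad h\perp\mathcal T.\tag{4.9}
$$

**Step 2: few points.** Equip $\operatorname{Hom}(U,\mathcal H)$ with the Hilbert–Schmidt norm. For $Z$ in this space put
$$
L_\lambda(h,Z)=(P_{Y^\perp}M_h-ZP_U)e_\lambda,\qquad S_\lambda=L_\lambda^*L_\lambda\oplus A_\lambda A_\lambda^*,
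$$
where $e_\lambda$ is the standard basis of $\mathbb C^I$. Then $\|\sum S_\lambda\|=O(1)$, and
$$
\|S_\lambda\|\le\ell_\lambda:=\|A_\lambda\|^2+|P_Ue_\lambda|^2+1/\#I .
$$
By Lemma 4.1(4), $\ell:=\sum\ell_\lambda=m+O(\log^nR)$.

Draw $\lceil\ell\log^2R\rceil$ independent indices with probabilities $\ell_\lambda/\ell$, and apply Lemma 2.3(1) to $\ell S_\lambda/\ell_\lambda$. This gives weights $0\le\Delta_\lambda\le R^{O(1)}$, at most $m\log^{n+3}R$ of them nonzero, such that
$$
\Bigl\|\sum_\lambda(\Delta_\lambda-1)S_\lambda\Bigr\|=o(1).\tag{4.10}
$$
Let $x=\|P_{Y^\perp}M_h|_U-Z\|_{\mathrm{HS}}$. We have
$$
\sum_\lambda\|L_\lambda(h,Z)\|^2=\|P_{Y^\perp}M_hP_{U^\perp}\|_{\mathrm{HS}}^2+x^2,\qquad\|Z\|_{\mathrm{HS}}^2\le2x^2+C\|h\|^2.
$$
Hence (4.9) and (4.10) imply
$$
\min_Z\sum_\lambda\Delta_\lambda\|L_\lambda(h,Z)\|^2\ge(\eta-o(1))\|h\|^2,\qquad h\perp\mathcal T.\tag{4.11}
$$

**Step 3: few vectors.** Put $\Delta=\operatorname{diag}(\Delta_\lambda)$, and let $\gamma$ be a standard complex Gaussian vector in $(\Delta^{1/2}U)^\perp=\ker(P_U\Delta^{1/2})$. Then $c=\Delta^{1/2}\gamma$ lies in $U^\perp$ and has the required support. For $B=P_{Y^\perp}A(c)$,
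$$
\mathbb E\|Bh\|^2=\min_Z\|(P_{Y^\perp}M_h-ZP_U)\Delta^{1/2}\|_{\mathrm{HS}}^2,
$$
which is the left side of (4.11).

The covariance of $\gamma$ is at most the identity, so (4.10) gives $\|\mathbb EB^*B\|,\|\mathbb EBB^*\|=O(1)$. By Lemma 2.3(2), the random matrix $S=B^*B\,\mathbf 1_{\{\|B\|\le\log R\}}$ satisfies $\|\mathbb ES-\mathbb EB^*B\|=o(1)$. Apply Lemma 2.3(1) to $K$ independent copies of $S$. With probability $1-o(1)$, the corresponding vectors $c^b$ satisfy (4.8) and have norm $R^{O(1)}$. ∎

### 4.4. Choice of the windows

**Proposition 4.3.** *For large $R$ there are $\xi_1,\dots,\xi_r\in\mathcal H$ of norm $R^{O(1)}$ such that, for every admissible $\Lambda$ and every unit vector $f\in\mathcal E$,*
$$
\max_{\lambda\in I,\ j\le r}|\langle A_\lambda f,\xi_j\rangle|>e^{-R}.
$$

*Proof.* Fix orthonormal bases of $\mathcal E$ and $\mathcal H$, and identify $\mathcal H^r$ with $\mathbb R^{N_2}$. Call $\xi\in[0,1]^{N_2}$ *bad* if the inequality fails for some $\Lambda$ and $f$. We cover the bad vectors by a set of measure less than one. Put $G=\exp(R^{1/4})$, and fix a bad $\xi$ together with $\Lambda$ and $f$.

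**Step 1: a scale at which the rank is stable.** Let $m(\tau)$ be the number of singular values of $M_f$ that exceed $\tau$. By Lemma 4.1(1), we have $1\le m(G^{-3})$, and always $m(\tau)\le R^{O(1)}$. So there is $\tau=G^{-3i}$, with $2\le i=O(\log R)$, such that
$$
m:=m(\tau)\le(1+\eta)m',\qquad m':=m(\tau G^3)\ge1.
$$
In particular, $\tau\ge e^{-\sqrt R}$.

Let $U$ be the span of the top $m$ right singular vectors of $M_f$, and put
$$
Y=\operatorname{span}\{A(c)f,\ A^{(j)}(c)f:\ c\in U,\ 1\le j\le n\}.
$$
Then $\dim Y\le(n+1)m$, and $\|A(c)f\|\le\tau|c|$ for $c\perp U$. Lemma 4.1(5) shows that
$$
A_\lambda f\ \text{ and }\ a_\lambda\partial_j\Pi(\lambda)f\ \text{ lie within }R^{O(1)}\tau\text{ of }Y\qquad(\lambda\in I).\tag{4.12}
$$
It also shows that $\|a_\lambda\partial_j\Pi(\lambda)\|\le R^{O(1)}$.

Take $\mathcal T$ and $c^1,\dots,c^K$ from Lemma 4.2. By Lemma 2.4, there are $\lambda_1,\dots,\lambda_{m'}\in I$ such that the vectors $A_{\lambda_i}f$ form a basis of a space $Y_0$ with
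$$
\Bigl(\sum_{i\le m'}|\langle A_{\lambda_i}f,v\rangle|^2\Bigr)^{1/2}\ge R^{-O(1)}\tau G^3\|v\|,\qquad v\in Y_0.\tag{4.13}
$$
Extend this list to distinct points $\lambda_1,\dots,\lambda_s$ that include the supports of all $c^b$. We can take $s\le2m\log^{n+3}R$.

By (4.8), the map $h\mapsto(A(c^b)h)_b$ is bounded below on $\mathcal T^\perp$. Its norm is $R^{O(1)}$. Lemma 2.4 gives a set $J$ of $\dim\mathcal T$ coordinates of $\mathcal E$ such that this map is bounded below by $R^{-O(1)}$ on the vectors vanishing on $J$. Writing $P_J$ for the coordinate projection, we conclude that
$$
\sum_bA(c^b)^*A(c^b)+P_J\ge R^{-O(1)}.\tag{4.14}
$$

We call $(\tau,m,m',[\lambda_1],\dots,[\lambda_s],J)$ the *type* of the obstruction. For a given $m$ there are at most $\exp(O(m\log^{n+4}R))$ types.

**Step 2: a rational map for each type.** Introduce variables $y_i\in\mathbb R^n$ and $\zeta_{bi}\in\mathbb C$ for $i\le s$ and $b\le K$, and a variable $t\in P_J\mathcal E$. Put $\theta=G^{-1}(y,\zeta,t)$. This vector has $N_1=O(m\log^{n+7}R)$ real coordinates. Define
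$$
B_b=\sum_{i\le s}\zeta_{bi}\,a_{\lambda_i}\Pi(y_i),\qquad F=\Bigl(\tau^2+\sum_bB_b^*B_b+P_J\Bigr)^{-1}t,
$$
$$
\Psi(\theta,\xi)=\frac1{\tau G}\Bigl((B_bF)_{b\le K},\ \bigl(\langle a_{\lambda_i}\Pi(y_i)F,\xi_j\rangle\bigr)_{i\le m',\,j\le r}\Bigr).
$$
Since $a_\lambda$ depends only on $[\lambda]$, the map $\Psi$ depends only on the type. It has the form required in Section 2.4, with $N=R^{O(1)}$.

From now on we evaluate at $y_i=\lambda_i$, $\zeta_{bi}=c^b_{\lambda_i}$ and $t=P_Jf$. At this point $B_b=A(c^b)$, so $\|B_bf\|\le R^{O(1)}\tau$. Moreover,
$$
f-F=\Bigl(\tau^2+\sum_bB_b^*B_b+P_J\Bigr)^{-1}\Bigl(\tau^2f+\sum_bB_b^*B_bf\Bigr),
$$
and (4.14) yields
$$
\|F-f\|\le R^{O(1)}\tau.\tag{4.15}
$$
Since $\xi$ is bad and $G$ exceeds every fixed power of $R$, we get $|\theta|\le1$ and $|\Psi(\theta,\xi)|\le1$.

**Step 3: the form $Q$ has many large eigenvalues.** Given $\dot\xi$, let $\dot\theta=G^{-1}(\dot y,\dot\zeta,\dot t)$ be the minimizer in (2.3). Let $\dot F$ and $\dot B_b$ be the derivatives in this direction. All of these are real linear in $\dot\xi$. Consider the real vector space
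$$
\mathcal X=\{\dot\xi\in Y_0^r:\ \dot F\perp\mathcal T,\ \dot y_1=\dots=\dot y_{m'}=0\}.
$$
By (4.1),
$$
\dim_{\mathbb R}\mathcal X\ge2rm'-2\vartheta m-nm'\ge2\eta m.
$$

Suppose that a unit vector $\dot\xi\in\mathcal X$ satisfies $Q(\dot\xi)\le G^2$. Then $|\dot y|,|\dot\zeta|\le G^2$, and the first block of $\Psi$ gives
$$
\|B_b\dot F+\dot B_bF\|\le\tau G^2 .
$$
By (4.12) and (4.15), the vector $\dot B_bF$ lies within $R^{O(1)}\tau G^2$ of $Y$. Thus $\|P_{Y^\perp}B_b\dot F\|\le R^{O(1)}\tau G^2$. As $\dot F\perp\mathcal T$, inequality (4.8) gives $\|\dot F\|\le R^{O(1)}\tau G^2$.

For $i\le m'$ we have $\dot y_i=0$, so the second block of $\Psi$ gives
$$
|\langle A_{\lambda_i}\dot F,\xi_j\rangle+\langle A_{\lambda_i}F,\dot\xi_j\rangle|\le\tau G^2 .
$$
Using (4.15) again, we get $|\langle A_{\lambda_i}f,\dot\xi_j\rangle|\le R^{O(1)}\tau G^2$ for all $i\le m'$ and $j\le r$. This contradicts (4.13). Therefore at least $\kappa=\lceil\eta m\rceil$ eigenvalues of $Q$ are $\ge G^2$.

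**Step 4: summation over types.** We have shown that each bad $\xi$ lies in the set $\mathcal B$ of Lemma 2.6 for one of the types. The union of these sets has measure at most
$$
\sum_{m\ge1}\exp\bigl(Cm\log^{n+8}R-\eta mR^{1/4}\bigr),
$$
which is less than one for large $R$. ∎

### 4.5. The lower frame bound

*Proof of Theorem 1.2.* With $\xi_j$ as in Proposition 4.3, define
$$
g_j=\int p(z)V\xi_j(z)\,\varphi_z\,dz .
$$
These are Schwartz functions, and $\langle h,g_j\rangle_{L^2}=\langle h,\xi_j\rangle_p$ for all $h\in L^2$. Let $\Lambda$ be admissible, put $\varepsilon=e^{-R^2}$, and suppose that
$$
\sum_{j,\lambda}|\langle f,\pi(\lambda)g_j\rangle_{L^2}|^2\le\varepsilon\qquad\text{for some }f\text{ with }\|f\|_2=1 .
$$

Let $v$ be the probability density proportional to $(1+|z|)^{-n-1}$. The functions $\|\pi(z)^*f\|_w^2$ and $\|\pi(z)^*f\|_v^2$ have integral one in $z$. The function $\sum_{j,\lambda}q(\lambda-z)|\langle f,\pi(\lambda)g_j\rangle_{L^2}|^2$ has integral at most $\varepsilon$. Replace $(f,\Lambda)$ by $(\pi(z)^*f,\Lambda-z)$ for a suitable $z$, and rescale $f$. We may then assume
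$$
\|f\|_w=1,\qquad\|f\|_v^2\le3,\qquad\sum_{j,\lambda}q(\lambda)|\langle\pi(\lambda)^*f,\xi_j\rangle_p|^2\le3\varepsilon.\tag{4.16}
$$

Put $f_1=\int_{|u|\le R^3}Vf(u)\varphi_u\,du$. By Schur's test and the bound on $\|f\|_v$,
$$
\|f-f_1\|_w^2\le C\int_{|u|>R^3}|Vf|^2w\le R^{O(1)}e^{-2R^2}.
$$
For $|u|\le R^3$, the squared $L^2$-distance from $\varphi_u$ to $\mathcal E$ is
$$
e^{-\pi|u|^2}\sum_{j>R^7}\frac{(\pi|u|^2)^j}{j!}\le e^{-R^7}.
$$
Also $\int_{|u|\le R^3}|Vf|\le R^{O(1)}$. So there is $f_2\in\mathcal E$ with $\|f-f_2\|_w\le e^{-R^2/2}$.

By (4.6), (4.7) and (4.16),
$$
|\langle A_\lambda f_2,\xi_j\rangle_p|\le R^{O(1)}e^{-R^2/2},\qquad\lambda\in I,\ j\le r.
$$
Since $\|f_2\|_w\ge1/2$, this contradicts Proposition 4.3. Hence $\varepsilon$ is a lower frame bound. ∎

## 5. Proof of Theorem 1.4

The condition $D^-(\Lambda)>1$ is necessary by Lemma 2.2.

For the claim about dilates, consider the points $z\in\mathbb R^n$ such that $e^{2\pi i\sigma(z,\mu)}=\chi(\mu^\star)$ on $\Gamma$ for some $\chi\in\widehat H$. They form a countable set, because the annihilator of a lattice in $\mathbb R^n\times H$ is countable. Condition (K) fails for $t\Lambda$ only if this set contains $t^2\gamma$ for some nonzero $\gamma\in\Gamma$. This excludes only countably many $t$.

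Now assume (K) and $D^-(\Lambda)>1$, where $\Lambda=\Lambda(W)$. Write $\mathbb T=\mathbb R/\mathbb Z$.

**Step 1: a family of windows.** Choose a compact set $W_0\subset\operatorname{int}W$ with null boundary such that $\Lambda_0=\Lambda(W_0)$ has density greater than one. Choose a neighborhood $O$ of $0\in H$ with $W_0+O+O\subset W$.

Fix $a\in(0,1)$ with $a^{-n}<D^-(\Lambda_0)$. Then fix $L\in a\mathbb N$ so large that every translate of $[1,L-1]^n$ contains at least $N=(L/a)^n$ points of $\Lambda_0$. Enumerate $a\mathbb Z^n\cap[0,L)^n$ as $z_0,\dots,z_{N-1}$.

Since $\Gamma$ is countable, there is $v\in\mathbb R^n$ for which $\chi_0(\gamma)=v\cdot\gamma\bmod1$ is injective on $\Gamma$. Define the homomorphism
$$
\kappa:\Gamma\to\mathbb T^{n+1},\qquad\kappa(\gamma)=(\gamma/L,\chi_0(\gamma)).
$$
Let $\psi\in C_c^\infty((0,L)^n)$ equal one on $[\frac12,L-\frac12]^n$. Define a smooth map $\Phi:\mathbb T^{n+1}\to\mathcal S(\mathbb R^d)$ by
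$$
\Phi(x/L,s)=\psi(x)\,\pi(x)^*\sum_{j=0}^{N-1}e^{2\pi ijs}\varphi_{z_j},\qquad x\in[0,L]^n .
$$
Its Fourier coefficients $\Phi_m$, $m\in\mathbb Z^{n+1}$, decay rapidly in every Schwartz seminorm.

**Step 2: a spanning property.** For $\lambda\in\Lambda_0$ put $u_\lambda(\theta)=\pi(\lambda)\Phi(\theta+\kappa(\lambda))$. Let $\mathcal N$ be the closed subspace of $C^\infty(\mathbb T^{n+1};\mathcal S)$ spanned by the functions $e^{2\pi il\cdot\theta}u_\lambda(\theta)$, $l\in\mathbb Z^{n+1}$. It is invariant under multiplication by smooth scalar functions. We claim that it contains every constant function $h\in\mathcal S$.

Fix $x_0\in\mathbb R^n$. Let $b$ be a smooth scalar function supported in the set of points $\theta=(x/L,s)$ with $|x-x_0|<1/2$. For $k\in L\mathbb Z^n$, choose $N$ points $\lambda\in\Lambda_0$ with $\lambda+x_0-k\in[1,L-1]^n$. On the support of $b$, and up to a smooth unimodular factor,
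$$
u_\lambda(\theta)=\sum_{j=0}^{N-1}e^{2\pi ij\chi_0(\lambda)}\,e^{2\pi ijs}\,\pi(x)^*\pi(k)\varphi_{z_j}.
$$
The matrix $(e^{2\pi ij\chi_0(\lambda)})_{\lambda,j}$ is a Vandermonde matrix with distinct nodes. Inverting it shows that $b(\theta)\pi(x)^*\varphi_z\in\mathcal N$ for every $z\in a\mathbb Z^n$.

By [18, 20] and tensor products, $\varphi$ generates a frame along $a\mathbb Z^n$. It has a Schwartz dual window $\tilde\varphi$ [15]. The expansion
$$
b(\theta)h=\sum_{z\in a\mathbb Z^n}\langle\pi(x)h,\tilde\varphi_z\rangle\,b(\theta)\pi(x)^*\varphi_z
$$
converges in $C^\infty(\mathbb T^{n+1};\mathcal S)$, so $bh\in\mathcal N$. A partition of unity proves the claim.

**Step 3: a single window.** Give $\Gamma$ the discrete topology, and identify $\widehat\Gamma$ with $\operatorname{Hom}(\Gamma,\mathbb T)$. By (K) and the density of $\Gamma^\star$, the subgroup
$$
\{(\mu^\star,\sigma(\cdot,\mu)):\mu\in\Gamma\}\subset H\times\widehat\Gamma
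$$
has trivial annihilator, so it is dense. The integer multiples of $\chi_0$ are dense in $\widehat\Gamma$, because $\chi_0$ is injective.

Approximate the coordinates of $\kappa$ by multiples of $\chi_0$, and then approximate $(0,\chi_0)$ by elements of the subgroup above. This gives sequences $j_\nu\in\mathbb Z^{n+1}$ and $\mu_\nu\in\Gamma$ such that
$$
(m\cdot j_\nu)\mu_\nu^\star\to0,\qquad(m\cdot j_\nu)\,\sigma(\gamma,\mu_\nu)\to m\cdot\kappa(\gamma)\ \text{ in }\mathbb T\tag{5.1}
$$
for all $m\in\mathbb Z^{n+1}$ and $\gamma\in\Gamma$. Put
$$
U_\nu^m=\pi(\mu_\nu)^{m\cdot j_\nu},\qquad g^{(\nu)}=\sum_mU_\nu^m\Phi_m\in\mathcal S(\mathbb R^d).
$$

**Step 4: some $g^{(\nu)}$ generates a frame.** Suppose none does. Lemma 2.2 gives $f_\nu\in M^\infty$ of norm one with
$$
\sup_{\lambda\in\Lambda}|\langle f_\nu,\pi(\lambda)g^{(\nu)}\rangle|\to0.
$$
The set $\Lambda(O)$ is relatively dense. Replace $f_\nu$ by $\pi(\gamma_\nu)^*f_\nu$ for suitable $\gamma_\nu\in\Lambda(O)$. We may then assume that $|Vf_\nu|\ge1/2$ somewhere in a fixed ball. The displayed convergence still holds with $\Lambda(W_0+O)$ in place of $\Lambda$.

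Pass to a subsequence along which $U_\nu^{-m}f_\nu$ converges weak-$*$ to some $F_m\in M^\infty$, for every $m$. Then $F_0\ne0$.

Fix $\lambda\in\Lambda_0$ and $l\in\mathbb Z^{n+1}$. By (5.1), the point $\lambda+(l\cdot j_\nu)\mu_\nu$ eventually lies in $\Lambda(W_0+O)$. Using (2.1), (5.1) and $\sum_m\|\Phi_m\|_{S_0}<\infty$, we obtain
$$
0=\lim_\nu\langle f_\nu,U_\nu^l\pi(\lambda)g^{(\nu)}\rangle=\sum_m\bigl\langle F_{l+m},\,e^{2\pi im\cdot\kappa(\lambda)}\pi(\lambda)\Phi_m\bigr\rangle .
$$
Thus the continuous antilinear functional
$$
\sum_me^{2\pi im\cdot\theta}h_m\longmapsto\sum_m\langle F_m,h_m\rangle
$$
vanishes on $\mathcal N$. By Step 2, $\langle F_0,h\rangle=0$ for every $h\in\mathcal S$. This contradicts $F_0\ne0$. ∎
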